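\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\bs}{\backslash}
\newcommand{\ovl}{\overline}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\so}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\numberwithin{equation}{section}
\newtheorem{theostar}{Theorem}
\renewcommand*{\thetheostar}{\Alph{theostar}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title{Dehn filling and homological torsion for congruence three--manifolds}
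\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Raimbault's upper bound for the growth of torsion in the homology of congruence subgroups of a Bianchi group with strongly acyclic coefficients. Dehn filling replaces the spectral theory of manifolds with cusps, and the hypothesis of cusp-uniformity is no longer needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Torsion in the homology of Bianchi groups}

Let $\Gamma$ be an arithmetic lattice in $G=\SL_2(\CC)$ which preserves a lattice $V_\ZZ$ in a real representation $V$ of $G$. N.~Bergeron and A.~Venkatesh \cite{BV} predicted that along congruence subgroups $\Gamma_n\subset\Gamma$ the torsion subgroup of $H_1(\Gamma_n;V_\ZZ)$ grows exponentially with the covolume, at the rate $-t^{(2)}(V)>0$. Here $t^{(2)}(V)$ is the analytic $L^2$-torsion of $\HH^3$ per unit volume. They proved this for exhaustive towers when $\Gamma$ is cocompact and $V$ is strongly acyclic (see \ref{coeff} for the definition).

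The non-cocompact case is that of the Bianchi groups $\SL_2(\so_F)$, where $F$ is an imaginary quadratic field. For these, lower bounds smaller than the predicted rate were found by J.~Pfaff \cite{Pfaff} and by W.~M\"uller and F.~Rochon \cite{MR}. The predicted rate was shown to be an upper bound by J.~Raimbault \cite[Theorem A]{R}, for sequences whose cusp shapes remain in a compact set. Our purpose is to give a simple proof of his theorem, which also removes this restriction.

\begin{theostar}\label{Main}
Let $V$ be a strongly acyclic real representation of $\SL_2(\CC)$, and $V_\ZZ\subset V$ a lattice stable under a Bianchi group $\Gamma$. For any sequence of pairwise distinct torsion-free congruence subgroups $\Gamma_n\subset\Gamma$, with $M_n=\Gamma_n\bs\HH^3$, we have
\[
\limsup_{n\to\infty}\frac{\log|H_1(\Gamma_n;V_\ZZ)_\tors|}{\vol M_n}
=\limsup_{n\to\infty}\frac{\log|H^2(\Gamma_n;V_\ZZ)_\tors|}{\vol M_n}\le -t^{(2)}(V).
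\]
Moreover the difference between the two quotients tends to $0$.
\end{theostar}

The introduction of \cite{R} prints $\lim$ in this statement, but the result proved there is about upper limits (see Theorem 6.1 and Proposition C of that paper). We do not claim that the limits exist either.

\subsection{About the proof}

The argument of \cite{R} and its companion \cite{volI} goes through the regularized analytic torsion of the $M_n$. It needs the trace formula, bounds for intertwining operators and Hecke $L$-functions, an asymptotic Cheeger--M\"uller theorem for manifolds with cusps, and Eisenstein cohomology. We use none of these.

We start instead from the idea used by T.~L\^e \cite{Le} for trivial coefficients: torsion is bounded by a combinatorial determinant, and such determinants are upper semicontinuous. With two elementary estimates this bounds the growth rate by a combinatorial $L^2$-torsion which does not depend on the sequence. It remains to compute this one number.

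\begin{theostar}\label{L2}
Let $\Pi$ be a torsion-free subgroup of finite index in a Bianchi group and let $V$ be strongly acyclic. The combinatorial $L^2$-torsion with coefficients in $V$ of the compact core of $M=\Pi\bs\HH^3$ is defined, and equals $t^{(2)}(V)\vol M$.
\end{theostar}

This statement is not new: it is a case of a theorem of B.~Wa\ss ermann \cite{Wa}, which extends work of W.~L\"uck and T.~Schick \cite{LS}. Their proofs rest on a long study of heat kernels on truncated manifolds and on an $L^2$ Cheeger--M\"uller theorem with boundary, so quoting them would only displace the analysis. We deduce Theorem \ref{L2} directly from the case of closed manifolds, by Dehn filling.

For ordinary Reidemeister torsion, Dehn filling was used in this way by P.~Menal-Ferrer and J.~Porti \cite{MFP}, and later in \cite{BDHP}. For $L^2$-torsion, L.~B\'enard and Raimbault \cite[1.2]{BR} point out an obstacle: the surgery formula computes the torsion of an intermediate cover of $M$, not of the universal cover. Our main observation is that the torsions of these intermediate covers converge. Indeed, strong acyclicity forces all their small spectrum to come from the boundary, where the Cayley--Hamilton theorem bounds it uniformly in the filling (Proposition \ref{small}).

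\subsection{Outline}

Section \ref{prelim} fixes notation and states the results we quote. Theorem \ref{L2} is proved in Section \ref{fill}, and Theorem \ref{Main} in Section \ref{endgame}.

\section{Notation and preliminaries}\label{prelim}

We regard $G$ as a real algebraic group. The letters $C,c$ denote positive constants which may change from line to line, but never depend on $n$, $k$ or $\eps$.

\subsection{Coefficients}\label{coeff}

Let $r=\dim_\RR V$. Fix an $\SU(2)$-invariant inner product on $V$ for which the Hermitian matrices in $G$ act symmetrically. For $x=g\SU(2)\in\HH^3$ put $|v|_x=|g^{-1}v|$. Then $|gv|_{gx}=|v|_x$ for all $g$ and $x$, the norms at points a bounded distance apart are uniformly comparable, and all of them define the same volume on $V$. We scale them so that $V_\ZZ$ has covolume $1$.

These norms define a Hodge Laplacian $\square=d\delta+\delta d$ on $V$-valued forms on $\Lambda\bs\HH^3$, for each discrete torsion-free $\Lambda\subset G$, the trivial group included. As in \cite{R}, $V$ is \emph{strongly acyclic} if the $L^2$-spectra of all these operators have a common positive lower bound. This holds when no irreducible constituent of $V\otimes_\RR\CC$ is fixed by the Cartan involution \cite[Lemma 4.1]{BV}. It implies $V^G=0$, since an invariant vector gives a harmonic section. Traces, including those defining $t^{(2)}(V)$, are taken over $\RR$; we complexify when we use spectral theory, which does not change them.

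\subsection{Combinatorial $L^2$-torsion}

Let $Y\subset\HH^3$ be a smoothly embedded simplicial complex on which a discrete group $\Lambda\subset G$ acts simplicially with finitely many orbits of simplices. Write $|\cdot|_\sigma$ for the norm at the barycentre of a simplex $\sigma$. Let $C^*(Y)$ be the complex of $V$-valued cochains with $\|a\|^2=\sum_\sigma|a(\sigma)|_\sigma^2<\infty$. For a torsion-free $\Lambda'\subset\Lambda$, define $C^*(\Lambda'\bs Y)$ in the same way from $\Lambda'$-equivariant cochains, summing over $\Lambda'$-orbits. The Laplacians $\Delta_p=dd^*+d^*d$ of these complexes are bounded independently of $\Lambda'$.

The spectral measure $\mu_p=\mu_p(Y,\Lambda)$ of $\Delta_p$ on $C^p(Y)$ is given by
\[
\int f\,d\mu_p=\sum_{\sigma}\frac 1{|\Lambda_\sigma|}\tr f(\Delta_p)_{\sigma\sigma},
\]
where $\sigma$ runs over representatives of the orbits of $p$-simplices, $\Lambda_\sigma$ is the stabilizer, and the subscript denotes a diagonal block. For torsion-free $\Lambda$ this is the von Neumann trace of $f(\Delta_p)$. We call $C^*(Y)$ \emph{admissible} if $\log$ is integrable for every $\mu_p$; in particular there is then no atom at $0$. In that case its $L^2$-torsion is
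\[
\tau(Y,\Lambda)=\frac12\sum_p(-1)^{p+1}p\int\log\,d\mu_p .
\]
Passing to a subgroup of finite index multiplies $\mu_p$ and $\tau$ by the index. The same definitions apply to the complex $C^*(Y,Y')$ of cochains vanishing on an invariant subcomplex $Y'$.

\subsection{The compact core and its spine}\label{spine}

Fix a Bianchi group $\Gamma$ and a torsion-free subgroup $\Pi$ of finite index, which we may take normal. Let $X$ be the complement in $\HH^3$ of a $\Gamma$-invariant family of open horoballs with disjoint closures, one at each cusp. It is contractible, and $\ovl M=\Pi\bs X$ is a compact manifold bounded by tori. Choose a $\Gamma/\Pi$-invariant smooth triangulation of $\ovl M$ \cite{Illman}, subdivide it barycentrically and lift it to $X$. Stabilizers now fix simplices pointwise, so $\Gamma/\{\pm1\}$ acts freely on the simplices of dimensions $2$ and $3$.

As $X$ is connected and has a boundary, every subcomplex containing a $3$-simplex contains one with a free face. We can therefore collapse the $3$-simplices one $\Gamma$-orbit at a time. What is left is a $\Gamma$-invariant $2$-complex $K$, an equivariant deformation retract of $X$.

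\subsection{Quoted results}\label{quoted}

Apart from textbook material we use the following four theorems.

\subsubsection{Closed manifolds}\label{Qclosed}
For closed manifolds $\Lambda\bs\HH^3$ whose injectivity radius tends to infinity, the quotient of $\frac12\sum_p(-1)^{p+1}p\log\det\square_p$ by the volume tends to $t^{(2)}(V)$ \cite[Theorem 4.5]{BV}. By M\"uller's theorem \cite{Muller}, this alternating sum of zeta-regularized determinants is unchanged if the $\square_p$ are replaced by the combinatorial Laplacians of any smooth triangulation.

\subsubsection{Hyperbolic Dehn filling}\label{Qfill}
By Thurston's theorem (\cite[5.8 and 6.5]{Thurston}, \cite[Chapter E]{BP}) there are closed oriented hyperbolic manifolds $N_k$ and orientation-preserving embeddings $f_k:\ovl M\to N_k$ with the following properties. The pulled-back metrics converge in $C^\infty$ to that of $\ovl M$, and $\vol N_k\to\vol M$. The manifold $N_k$ is obtained from $f_k(\ovl M)$ by gluing a solid torus to each boundary component, and the cores of these are homotopic to closed geodesics whose lengths tend to $0$. Holonomies lift to $G$ \cite{Culler}, so we write $N_k=\Lambda_k\bs\HH^3$ with $\Lambda_k\subset G$ torsion-free.

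\subsubsection{The sum formula}\label{Qsum}
Let $\Lambda$ be torsion-free. If two of the complexes $C^*(Y)$, $C^*(Y')$, $C^*(Y,Y')$ are admissible then so is the third, and the $L^2$-torsion of the first is the sum of the other two \cite[Theorems 1.21 and 3.35(1)]{Luck}.

\subsubsection{Strong approximation}\label{Qsa}
A finitely generated subgroup of $\SL_2(\so_F)$ which is Zariski dense in the real algebraic group $G$ has open closure in $\SL_2(\widehat\so_F)$ (\cite{Weis}, \cite[Theorem 5.4]{Nori}).

\subsection{Convergence of spectral measures}

The next two lemmas are standard in the theory of $L^2$-approximation (see \cite[Chapter 13]{Luck} and \cite{Le}).

\begin{lemma}\label{measures}
Let $\nu_n\to\nu$ be a weakly convergent sequence of finite measures on $[0,A]$.
\begin{itemize}
\item[(a)] If $\nu(\{0\})=0$ then $\limsup\int_{(0,A]}\log\,d\nu_n\le\int\log\,d\nu$.
\item[(b)] If $\nu_n([0,t))\le Ct^c$ for all $n$ and $t>0$, then $\int\log\,d\nu_n\to\int\log\,d\nu>-\infty$.
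\end{itemize}
\end{lemma}

\begin{proof}
The integrals of the continuous function $\log_\eps=\log\max(\cdot,\eps)$ converge. For (a), note that $\nu_n(\{0\})\to0$ and $\log\le\log_\eps$, and let $\eps\to0$. In (b) the bound passes to $\nu$, and
\[
\int(\log_\eps-\log)\,d\nu_n=\int_0^\eps\nu_n([0,t))\frac{dt}t\le \frac Cc\eps^c,
\]
with the same estimate for $\nu$.
\end{proof}

We say that torsion-free subgroups $\Lambda'_n\subset\Lambda$ of finite index form a \emph{Farber sequence} if each element of infinite order in $\Lambda$ fixes $o([\Lambda:\Lambda'_n])$ points of $\Lambda'_n\bs\Lambda$.

\begin{lemma}\label{weak}
For a Farber sequence, the counting measure of the eigenvalues of $\Delta_p$ on $C^p(\Lambda'_n\bs Y)$, divided by $[\Lambda:\Lambda'_n]$, converges weakly to $\mu_p(Y,\Lambda)$.
\end{lemma}

\begin{proof}
The operators are uniformly bounded, so it is enough to test against a polynomial $f$. The orbit $\Lambda\sigma$ gives $[\Lambda:\Lambda'_n]/|\Lambda_\sigma|$ simplices of the quotient. The diagonal block of $f(\Delta_p)$ at the image of $g\sigma$ has trace $\tr f(\Delta_p)_{\sigma\sigma}$, unless $g^{-1}\Lambda'_ng$ contains a nontrivial element of a finite set depending only on $f$ and $\sigma$. Such an element has infinite order and fixes $\Lambda'_ng$, so the proportion of exceptions tends to $0$.
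\end{proof}

\section{Dehn filling and approximation of $L^2$-torsion}\label{fill}

In this section we prove Theorem \ref{L2}, in the following form.

\begin{theo}\label{L2bis}
The complexes $C^*(X)$ and $C^*(K)$ are admissible, and
\[
\tau(K,\Pi)=\tau(X,\Pi)=t^{(2)}(V)\vol M.
\]
\end{theo}

Let $Y_k\subset\HH^3$ be the preimage of $f_k(\ovl M)\subset N_k$, with the triangulation coming from $\ovl M$. We extend this to a $\Lambda_k$-invariant smooth triangulation of $\HH^3$ \cite[Theorem 10.6]{Munkres}; no control on the extension is needed. In \ref{interior}--\ref{uniform} we bound the small spectrum of $Y_k$ uniformly in $k$, and in \ref{limit} we compute the limit of $\tau(Y_k,\Lambda_k)$ in two ways.

Our spectral bounds come from homotopies. If $a=dha+hda$, then taking the inner product with $a$ gives $\|a\|\le\|h\|(\|d^*a\|+\|da\|)$, and hence
\begin{equation}\label{gap}
\|a\|^2\le2\|h\|^2\langle\Delta a,a\rangle .
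\end{equation}

\subsection{Cochains vanishing on the boundary}\label{interior}

We compare cochains with forms through smooth Whitney forms, as J.~Dodziuk does in \cite{Dodziuk}.

\begin{lemma}\label{whitney}
Let $Y\subset\HH^3$ be a smoothly triangulated $3$-dimensional submanifold, possibly without boundary, on which a discrete group $\Lambda$ acts simplicially and cocompactly. Let $Z=\Lambda'\bs Y$, where $\Lambda'\subset\Lambda$ is torsion-free. There is an operator $h:C^*(Z,\pl Z)\to C^{*-1}(Z)$, bounded independently of $\Lambda'$, such that
\[
a=dha+hda\qquad\text{for all }a\in C^*(Z,\pl Z).
\]
For $Z=Y_k$ the bound is independent of $k$.
\end{lemma}

\begin{proof}
Choose a $\Lambda$-equivariant smooth partition of unity $(\varphi_x)$ on $Y$ subordinate to the open stars of the vertices. For the $Y_k$, take those induced by one fixed partition on $\ovl M$. Put
\[
Wa=p!\sum_{\sigma=[x_0,\dots,x_p]}a(\sigma)\sum_{i=0}^p(-1)^i\varphi_{x_i}\,d\varphi_{x_0}\wedge\dots\wedge\widehat{d\varphi_{x_i}}\wedge\dots\wedge d\varphi_{x_p},
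\]
and let $I$ denote integration of forms over the simplices of $Z$. Both maps commute with $d$, and $IW=1$ \cite[IV.27]{Whitney}. The term indexed by $\sigma$ is supported in the open star of $\sigma$, which misses the boundary unless $\sigma$ lies in it. So if $a\in C^*(Z,\pl Z)$ has finite support, $Wa$ extends by zero to a smooth compactly supported form on the complete manifold $\Lambda'\bs\HH^3$. There $\square^{-1}$ exists, is uniformly bounded and commutes with $d$, whence
\[
Wa=d\,\square^{-1}\delta Wa+\square^{-1}\delta Wda .
\]
Applying $I$, we see that $h=I\square^{-1}\delta W$ satisfies the required identity.

It remains to bound $h$, which then extends by continuity. The simplices have bounded diameter and volume, a bounded number of them meet any unit ball of $\HH^3$, and the $\varphi_x$ are bounded in $C^2$. These bounds are uniform for the $Y_k$, since the metrics on $\ovl M$ converge and the $3$-simplices have disjoint interiors. They give $\|\delta Wa\|\le C\|a\|$. In dimension three, elliptic regularity bounds the value of a form $\eta$ at the centre of a unit ball of $\HH^3$ by the $L^2$-norms of $\eta$ and $\square\eta$ on the ball. Squaring and summing over the simplices of $Z$ we get $\|I\eta\|\le C(\|\eta\|+\|\square\eta\|)$. Thus $I\square^{-1}$ is uniformly bounded, and so is $h$.
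\end{proof}

\subsection{Cochains on the boundary}

\begin{lemma}\label{boundary}
For $0<\eps<1$ there is a $\Lambda_k$-equivariant orthogonal projection $E$ of $C^*(\pl Y_k)$, commuting with $d$ and of von Neumann trace at most $C\eps^{1/r}$, and an operator $\kappa$ on $\ker E$ of norm at most $C/\eps$, such that $b=d\kappa b+\kappa db$ for all $b\in\ker E$.
\end{lemma}

\begin{proof}
We treat each boundary torus $T$ of $\ovl M$ separately, and fix a basis of $\pi_1(T)$ independently of $k$. The image of $\pi_1(T)$ in $\Lambda_k$ is infinite cyclic, generated by the core of the solid torus. So one of the two basis elements has an image $u$ of infinite order. The part of $\pl Y_k$ above $T$ consists of the translates of a cylinder $\widetilde T$, whose stabilizer is this cyclic group. On $C^*(\widetilde T)$ consider the commuting cochain maps
\[
(Sb)(\sigma)=b(u^{-1}\sigma),\qquad (Rb)(\sigma)=u\cdot b(\sigma),\qquad U=RS .
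\]
The operator $U$ is unitary, and $\|R\|\le C$ because $u$ moves the points of $\widetilde T$ by a bounded distance.

On the universal cover of $T$, each deck transformation is $\pi_1(T)$-equivariantly chain homotopic to the identity. Fix such homotopies for the two basis elements. They descend to $\widetilde T$ and give $S-1=d\theta+\theta d$ with $\|\theta\|\le C$. Let $P$ be the characteristic polynomial of $u$ on $V$. It is monic of degree $r$, its coefficients are bounded, and $P(R)=0$. Writing $P(z)-P(w)=Q(z,w)(z-w)$, we obtain
\[
P(U)=Q(U,R)R(S-1)=d\theta'+\theta'd,\qquad \theta'=Q(U,R)R\theta,\quad\|\theta'\|\le C .
\]

The operators $U$ and $\theta'$ commute with the stabilizer of $\widetilde T$, so they extend equivariantly to its translates. Let $E$ be the spectral projection of $U$ for the set $\{z:|P(z)|<\eps\}$, and put $\kappa=\theta'P(U)^{-1}$ on $\ker E$. Only the trace of $E$ remains to be estimated. For $j\ne0$ the element $u^j$ moves every simplex, so $U^j$ has trace $0$. The spectral measure of $U$ is therefore a fixed multiple of Lebesgue measure on the circle. Finally, $|P(z)|<\eps$ forces $z$ to lie within $\eps^{1/r}$ of one of the $r$ roots of $P$.
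\end{proof}

\subsection{A uniform bound on the small spectrum}\label{uniform}

\begin{prop}\label{small}
For all $p,k$ and $t>0$ we have $\mu_p(Y_k,\Lambda_k)([0,t))\le Ct^{1/(2r)}$.
\end{prop}

\begin{proof}
Let $0<\eps<1$, and let $A\subset C^*(Y_k)$ be the subcomplex of cochains with $E(a|_{\pl Y_k})=0$. For $a\in A$ let $Ja$ be the extension by zero of $\kappa(a|_{\pl Y_k})$. By Lemma \ref{boundary}, $\Phi=1-dJ-Jd$ is a cochain map from $A$ to $C^*(Y_k,\pl Y_k)$. Lemma \ref{whitney} applied to $\Phi a$ gives
\[
a=dh'a+h'da,\qquad h'=J+h\Phi,\quad\|h'\|\le C/\eps .
\]
By \eqref{gap} we have $\langle\Delta a,a\rangle\ge c\eps^2\|a\|^2$ on $A$. Hence the equivariant map $a\mapsto E(a|_{\pl Y_k})$ is injective on the spectral subspace of $\Delta_p$ for $[0,c\eps^2)$, whose von Neumann dimension is thus at most $C\eps^{1/r}$. This proves the bound for $t<c$, and for larger $t$ it is trivial.
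\end{proof}

\subsection{Proof of Theorem \ref{L2bis}}\label{limit}

\subsubsection{The closed manifolds}
Fix $k$, and take a nested sequence of normal subgroups of finite index in $\Lambda_k$ with trivial intersection. It is a Farber sequence, and the injectivity radii of the corresponding covers of $N_k$ tend to infinity. By Lemma \ref{whitney} for $Y=\HH^3$ and \eqref{gap}, their combinatorial Laplacians have a common spectral gap. Lemmas \ref{weak} and \ref{measures}(b), together with \ref{Qclosed}, show that $C^*(\HH^3)$ is admissible and that
\[
\tau(\HH^3,\Lambda_k)=t^{(2)}(V)\vol N_k .
\]

\subsubsection{The solid tori}
The complex $C^*(\HH^3,Y_k)$ has one summand for each filling solid torus $\Omega$. Let $\gamma\in\Lambda_k$ represent its core. By Fourier transform on $\langle\gamma\rangle$, the spectral measures of this summand are the averages over $|z|=1$ of those of the finite cochain complexes of $(\Omega,\pl\Omega)$ with monodromy $z\gamma$ on $V\otimes\CC$. Now $\Omega$ is obtained from its boundary by attaching a meridian disc and a $3$-cell. So these complexes are acyclic whenever $\det(z\gamma-1)\neq0$, and by the invariance of Reidemeister torsion under subdivision
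\[
\frac12\sum_p(-1)^{p+1}p\log\det\Delta_p(z)=\log|\det(z\gamma-1)| .
\]
Each $\det\Delta_p(z)$ is a nonzero Laurent polynomial, so its logarithm is integrable and the summand is admissible. By Jensen's formula its $L^2$-torsion is $\sum\log\max(1,|\lambda|)$, summed over the eigenvalues $\lambda$ of $\gamma$ on $V$. This tends to $0$ with the translation length of $\gamma$. The sum formula now gives
\begin{equation}\label{first}
\lim_{k\to\infty}\tau(Y_k,\Lambda_k)=\lim_{k\to\infty}t^{(2)}(V)\vol N_k=t^{(2)}(V)\vol M .
\end{equation}

\subsubsection{Passing to the limit}
The embeddings $f_k$ lift to simplicial covering maps $X\to Y_k$. These are developing maps for hyperbolic metrics which converge to that of $X$. After conjugating the $\Lambda_k$ we may thus suppose that they converge to the inclusion $X\subset\HH^3$, smoothly on compact sets. On any finite subcomplex of $X$ they are then eventually injective, and the norms attached to the image simplices converge. For a polynomial $f$ the block $f(\Delta_p)_{\sigma\sigma}$ depends only on a finite neighbourhood of $\sigma$, and continuously on its norms. As the $\Delta_p$ are uniformly bounded, $\mu_p(Y_k,\Lambda_k)$ converges weakly to $\mu_p(X,\Pi)$.

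By Proposition \ref{small} and Lemma \ref{measures}(b), $C^*(X)$ is admissible and $\tau(X,\Pi)$ is the limit in \eqref{first}. Finally, at each step of the collapse of $X$ to $K$ the relative complex is an orthogonal sum of maps $\pm1:(V,|\cdot|_\sigma)\to(V,|\cdot|_{\sigma'})$. These preserve volume, so the relative complex is admissible with zero torsion. The assertions about $K$ follow from the sum formula. \qed

\section{Torsion in homology and cohomology}\label{endgame}

We now prove Theorem \ref{Main}. Put $D_n=[\Gamma:\Gamma_n]$, which tends to infinity because $\Gamma$ is finitely generated, and $K_n=\Gamma_n\bs K$, which is a classifying space for $\Gamma_n$. Let $L=\Hom(V_\ZZ,\ZZ)\subset V^*$. By the universal coefficient theorem
\begin{equation}\label{uct}
H^2(\Gamma_n;V_\ZZ)_\tors\cong H_1(\Gamma_n;L)_\tors .
\end{equation}
We write $\det'$ for the product of the nonzero singular values of an operator. The main step is the following inequality, which we prove in \ref{lattices} after three lemmas.

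\begin{prop}\label{bound}
The Laplacians of $C^*(K_n)$ satisfy
\[
\log|H_1(\Gamma_n;L)_\tors|\le\tfrac12\log{\det}'\Delta_2-\tfrac12\log\det\Delta_0+o(D_n).
\]
\end{prop}

\subsection{Congruence subgroups}

The congruence hypothesis is used only in the next lemma. Quantitative versions are in \cite{7S} and \cite[Section 3]{R}; the qualitative one, as is known, follows quickly from strong approximation.

\begin{lemma}\label{farber}
The $\Gamma_n$ form a Farber sequence in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Gamma$ have infinite order and let $m\ge2$. A commutator in $G$ has trace $2$ exactly when the two elements share an eigenvector. So the holomorphic function $g\mapsto\tr[\gamma,g\gamma g^{-1}]$ is not constant, and its imaginary part is not identically zero. As $\Gamma$ is Zariski dense in $G$, there are $\Gamma$-conjugates $\gamma_1,\dots,\gamma_m$ of $\gamma$ with $\tr[\gamma_i,\gamma_j]\notin\RR$ for all $i\ne j$.

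Each $\langle\gamma_i,\gamma_j\rangle$ is Zariski dense. Otherwise the identity component of its closure, which is nontrivial, would be solvable or conjugate to $\SU(2)$ or $\SL_2(\RR)$. In the first case $\gamma_i$ and $\gamma_j$, having infinite order, would share an eigenvector. In the others their commutator would lie in this component, which has index at most $2$ in its normalizer. The trace would be real in every case.

By \ref{Qsa}, the congruence subgroups containing two of the $\gamma_i$ have bounded index. For large $n$ no conjugate of $\Gamma_n$ is among them, so the fixed sets of the $\gamma_i$ in $\Gamma_n\bs\Gamma$ are disjoint. Each has as many points as that of $\gamma$, which therefore fixes at most $D_n/m$ points.
\end{proof}

\subsection{Degree 0}

\begin{lemma}\label{deg0}
We have $\Delta_0\ge c$ on $C^0(K_n)$ for all $n$. For any $\Gamma$-stable lattice $L'\subset V^*$ the group $H_0(\Gamma_n;L')$ is finite, of order at most $D_n^C$.
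\end{lemma}

\begin{proof}
Let $u_1,\dots,u_4$ be the upper and lower unitriangular matrices whose off-diagonal entry belongs to a fixed $\ZZ$-basis of $\so_F$. Any positive powers of them generate a Zariski dense subgroup of $G$. Choose $1\le m_i\le D_n$ with $u_i^{m_i}\in\Gamma_n$. Then $H_0(\Gamma_n;L')$ is a quotient of $L'/\sum_i(u_i^{m_i}-1)L'$. This is the cokernel of an integer matrix which has rank $r$, since $V^G=0$, and entries $O(D_n^r)$, since the $u_i$ act unipotently. Its order divides a nonzero $r\times r$ minor, which proves the second assertion.

Suppose the first fails. There are then a vertex $x$ of $K$ and a sequence of cochains $w\in C^0(K_n)$, with $n$ varying, such that $\|dw\|\to0$ while the functions $f(g)=g^{-1}w(gx)$ on $\Gamma_n\bs\Gamma$ satisfy $\sum_g|f(g)|^2=1$. We have $u_if(gu_i)-f(g)=g^{-1}(w(gu_ix)-w(gx))$. Summing $dw$ along the translates of a fixed path from $x$ to $u_ix$, we get
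\[
\sum_g|u_if(gu_i)-f(g)|^2\le C\|dw\|^2\to0 .
\]
The tensors $Q=\sum_gf(g)\otimes f(g)$ are positive semidefinite of trace $1$, and $u_iQ-Q\to0$ by the Cauchy--Schwarz inequality. A limit point is a nonzero $G$-invariant positive semidefinite form on $V^*$. On the quotient of $V^*$ by its kernel $G$ acts orthogonally, hence trivially. This contradicts $V^G=0$.
\end{proof}

\subsection{Cycles in the cusps}

The chain group $C_p(K_n;L)$ is a lattice of covolume $1$ in the dual of the Euclidean space $C^p(K_n)$, and $\pl$ is the transpose of $d$. For $g\in\Gamma$ and $\xi\in L$, the chain $g\sigma\otimes g\xi$ has norm $|\xi|_\sigma$ (the dual norm). Let $b_n=\dim H_1(K_n;V^*)$. We have $\chi(K_n)=\chi(\Gamma_n\bs X)=0$ and $H_0(K_n;V^*)=0$, so $b_n$ is also the dimension of $H_2(K_n;V^*)$.

\begin{lemma}\label{cycles}
We have $b_n=o(D_n)$, and there are cycles $z_1,\dots,z_{b_n}\in C_1(K_n;L)$ which represent a basis of $H_1(K_n;V^*)$ and satisfy $\prod_i\|z_i\|\le e^{o(D_n)}$.
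\end{lemma}

\begin{proof}
By Lemma \ref{whitney}, a cocycle on $\Gamma_n\bs X$ which vanishes on the boundary is a coboundary. So restriction to the boundary is injective in cohomology. Dually, $H_1(\Gamma_n;V^*)$ is spanned by the images of the $H_1(T;V^*)$, where $T$ runs over the boundary tori.

Fix representatives $\Sigma$ for the finitely many $\Gamma$-orbits of horospheres in $\pl X$. For each, let $\Theta=\langle u,v\rangle\cong\ZZ^2$ be the group of unipotent elements of $\Gamma$ preserving it. A torus $T$ is the image of some $g\Sigma$ with $g\in\Gamma$; let $m=m_T$ be the size of the $\Theta$-orbit of $\Gamma_ng$. Then $g\langle u^m,v^m\rangle g^{-1}$ has finite index in $\pi_1(T)$, so by transfer its homology maps onto $H_1(T;V^*)$.

Fix a vertex $x$ of $K$ and edge paths $\alpha,\beta$ in $K$ from $x$ to $ux$ and $vx$. The first homology of a group is carried by loops representing its generators. Hence the image of $H_1(T;V^*)$ is spanned by the cycles
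\[
\sum_{j=0}^{m-1}\left(gu^j\alpha\otimes g\xi+gv^j\beta\otimes g\eta\right),\qquad\text{where }(u^{-m}-1)\xi+(v^{-m}-1)\eta=0 .
\]
This linear equation has integer coefficients of size $O(m^r)$. By Cramer's rule its solutions are spanned by at most $2r$ pairs $(\xi,\eta)\in L\oplus L$ of norm at most $(2m)^C$. For an edge $e$ of $\alpha$ we have $\|gu^je\otimes g\xi\|=|u^{-j}\xi|_e\le Cm^r|\xi|$, and similarly for $\beta$. So each $T$ contributes at most $2r$ integral cycles, of norm at most $(2m_T)^C$.

We extract a basis from these cycles. Both assertions follow if $\sum_T\log(2m_T)=o(D_n)$. For a given $\Sigma$, distinct tori give distinct $\Theta$-orbits. Let $\ell\ge2$. The points in orbits of size at most $\ell$ are fixed by $u^{\ell!}$, so these orbits contribute $o(D_n)$ by Lemma \ref{farber}. The others contribute at most $D_n\log(2\ell)/\ell$, and $\ell$ is arbitrary.
\end{proof}

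\subsection{The upper bound}\label{lattices}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $Z_p$ and $B_p$ be the cycles and boundaries in $C_p(K_n;L)$, and write $\vol$ for the covolume of a lattice in its real span. As the chain groups have covolume $1$, we have $\det'\pl_p=\vol Z_p\cdot\vol B_{p-1}$ (see \cite[Section 2]{BV}). That is,
\[
({\det}'\Delta_2)^{1/2}=\vol Z_2\cdot\vol B_1,\qquad(\det\Delta_0)^{1/2}=\vol Z_1\cdot|H_0(\Gamma_n;L)| .
\]
The classes of the $z_i$ span a free subgroup of $H_1(\Gamma_n;L)$, so the torsion subgroup injects into the finite group $Z_1/(B_1+\sum_i\ZZ z_i)$. By Hadamard's inequality,
\[
|H_1(\Gamma_n;L)_\tors|\le\frac{\vol B_1\prod_i\|z_i\|}{\vol Z_1}
=\left(\frac{{\det}'\Delta_2}{\det\Delta_0}\right)^{1/2}\frac{|H_0(\Gamma_n;L)|\prod_i\|z_i\|}{\vol Z_2}.
\]
The lattice $C_2(K_n;L)$ is an orthogonal sum of copies of finitely many fixed Euclidean lattices $(L,|\cdot|_\sigma)$. Its norm is thus at least $c$ times the norm of an integer-valued inner product, and $\vol Z_2\ge c^{b_n}$. By Lemmas \ref{deg0} and \ref{cycles} the last fraction is at most $e^{o(D_n)}$.
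\end{proof}

Let $\mu_p=\mu_p(K,\Gamma)$. Since $K$ has dimension two and $C^*(K)$ is admissible, the Hodge decomposition gives $\mu_1=\mu_0+\mu_2$. By Lemmas \ref{farber} and \ref{weak} the normalized spectral measures of $K_n$ converge to the $\mu_p$. Apply Lemma \ref{measures}(a) to $\Delta_2$, and Lemma \ref{measures}(b) to $\Delta_0$, as Lemma \ref{deg0} allows. Proposition \ref{bound} gives
\[
\limsup_{n\to\infty}\frac{\log|H_1(\Gamma_n;L)_\tors|}{D_n}\le\frac12\int\log\,d\mu_2-\frac12\int\log\,d\mu_0=-\tau(K,\Gamma).
\]
By Theorem \ref{L2bis},
\[
\tau(K,\Gamma)=t^{(2)}(V)\frac{\vol M}{[\Gamma:\Pi]}=t^{(2)}(V)\frac{\vol M_n}{D_n}.
\]
In view of \eqref{uct}, this proves the inequality of Theorem \ref{Main} for $H^2$.

\subsection{From cohomology to homology}

By \eqref{uct} again, the next lemma completes the proof of Theorem \ref{Main}.

\begin{lemma}
We have $\log|H_1(\Gamma_n;V_\ZZ)_\tors|-\log|H_1(\Gamma_n;L)_\tors|=o(D_n)$.
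\end{lemma}

\begin{proof}
The representation $V\otimes\CC$ is a sum of the self-dual representations $\sym^a\CC^2\otimes\ovl{\sym^b\CC^2}$. So the determinant does not vanish identically on $\Hom_\Gamma(V_\ZZ,L)\otimes\CC$, nor therefore on $\Hom_\Gamma(V_\ZZ,L)$. Thus $V_\ZZ$ is isomorphic to a $\Gamma$-submodule $L'\subset L$ of some finite index $q$.

Since $qL\subset L'$, the kernels and cokernels of the maps $\iota_p:H_p(K_n;L')\to H_p(K_n;L)$ are killed by $q$. Separating the torsion from the free part, we have
\[
e_p:=\frac{|\coker\iota_p|}{|\ker\iota_p|}=\frac{|H_p(K_n;L)_\tors|}{|H_p(K_n;L')_\tors|}\cdot j_p,\qquad 1\le j_p\le q^{b_n},
\]
where $j_p$ is the index of the image of $\iota_p$ modulo torsion. The long exact sequence of coefficients gives
\[
\frac{e_0e_2}{e_1}=\prod_p|H_p(K_n;L/L')|^{(-1)^p}=q^{\chi(K_n)}=1 .
\]
The groups $H_2$ are torsion-free because $K_n$ has dimension two, and the groups $H_0$ have order at most $D_n^C$. The difference in the statement is therefore $O(b_n+\log D_n)=o(D_n)$.
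\end{proof}

\end{document}
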